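\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\theoremstyle{definition}
\newtheorem{assumption}[proposition]{Assumption}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathbb F}
\newcommand{\ba}{\mathbf a}
\newcommand{\nn}{\mathsf n}
\newcommand{\Sign}{\mathrm{Sign}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Three-parameter Littlewood identities]{Three-parameter Littlewood identities for spin Hall--Littlewood and $q$-Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gavrilova and Korotkikh recently proved two-parameter Littlewood identities, with Al-Salam--Chihara coefficients, for stable spin Hall--Littlewood functions and spin $q$-Whittaker polynomials. We add a third parameter to both identities while keeping a product on the right-hand side. The Hall--Littlewood identity extends to the non-stable functions, and its coefficients become Askey--Wilson ${}_4\phi_3$ series. The $q$-Whittaker coefficients become continuous dual $q$-Hahn polynomials.

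We also weaken the required relation between the two sequences of inhomogeneities, and prove a converse showing that the weaker relation is sharp. The proof uses the behaviour of nested contour integrals under $z\mapsto1/z$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A Littlewood identity expands a product over pairs of variables in a basis of symmetric functions. The products studied here are
\begin{align*}
\Phi_n(x;u,v,w)&=\prod_{i=1}^n\frac{(1-ux_i)(1-vx_i)(1-w/x_i)}{1-x_i^2}\prod_{i<j}\frac{1-qx_ix_j}{1-x_ix_j},\\
\Psi_n(x;u,v\mid\A)&=\prod_{i=1}^n\frac{(a_iu,a_iv)_\infty}{(a_i^2,x_iu,x_iv)_\infty}\cdot
\frac{\prod_{i,j=1}^n(x_ia_j)_\infty}{\prod_{i<j}(x_ix_j,a_ia_j)_\infty},
\end{align*}
where $(a)_m=(a;q)_m$. Warnaar \cite{War06} expanded $\Phi_n(x;u,v,0)$ in Hall--Littlewood polynomials. His coefficients are products of Rogers--Szeg\H{o} polynomials, one for each multiplicity of the indexing partition.

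The inhomogeneous spin Hall--Littlewood functions \cite{BP18} and spin $q$-Whittaker polynomials \cite{BK24} deform the classical families by two sequences $\A=(a_0,a_1,\dots)$ and $\B=(b_0,b_1,\dots)$. Gavrilova \cite{Gav23} found a Pfaffian Littlewood identity for the former. Fischer and Gangl \cite{FG26} found a second one, and they also expanded $\Phi_n(x;0,1,0)$. In the \emph{stable} case $a_0=b_0=0$, Chen and Ding \cite{CD26} expanded $\Phi_n(x;u,v,0)$ for homogeneous parameters.

The closest work to ours is that of Gavrilova and Korotkikh \cite[Theorems C and D]{GK26}. They expanded $\Phi_n(x;u,v,0)$ in inhomogeneous stable spin Hall--Littlewood functions, and $\Psi_n$ in spin $q$-Whittaker polynomials. In our notation, all of these spin results assume $\B=\A$. (Our $b_k$ is $b_k^{-1}$ in \cite{GK26}.)

We improve the two identities of \cite{GK26} in three ways: we add a third parameter, we remove stability, and we replace $\B=\A$ by a weaker condition. We neither use nor extend the reflection equations of that paper.

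\subsection{Admissible parameters}
Put $(u_0,v_0)=(u,v)$. We call $(u,v,\A,\B)$ \emph{admissible} if pairs $(u_k,v_k)$ can be constructed so that, for each $k\geq0$, one of the following three \emph{moves} takes place:
\begin{align*}
\text{(i)}\quad&a_k=b_k,&&(u_{k+1},v_{k+1})=(u_k,v_k);\\
\text{(ii)}\quad&a_k=u_k,&&(u_{k+1},v_{k+1})=(b_k,v_k);\\
\text{(iii)}\quad&a_k=v_k,&&(u_{k+1},v_{k+1})=(u_k,b_k).
\end{align*}
The move may be chosen independently for each $k$. Once the moves are fixed, $u,v,b_0,b_1,\dots$ are free parameters and the $a_k$ are distinct members of this list. The case $\B=\A$ uses move (i) throughout.

\subsection{Littlewood identities}
Define
\begin{equation}\label{eq:H}
H_m(u,v,w\mid a,\kappa)=\sum_{j=0}^m\qb mj\frac{(au,av)_j\,(\kappa)_{m-j}}{(a^2)_j}
\prod_{i=0}^{j-1}\Big(1-\frac w{aq^i}\Big)\prod_{i=j}^{m-1}\Big(uv-\frac w{a\kappa q^i}\Big).
\end{equation}
Reversing the factors indexed by $m-j$ gives
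\[
H_m=(w/a)^m\,(q^{1-m}/\kappa,\ auv\kappa/w)_m\;
{}_4\phi_3\left[\genfrac{}{}{0pt}{}{q^{-m},\ au,\ av,\ a/w}{a^2,\ q^{1-m}/\kappa,\ auv\kappa/w};q,q\right].
\]
This is the general terminating balanced ${}_4\phi_3$, that is, a value of an Askey--Wilson polynomial. Let $H_m^{(k)}=H_m$ for even $k$, and for odd $k$ let
\[
H_m^{(k)}(u,v,w\mid a,\kappa)=v^mH_m(u,1/v,w\mid a,v\kappa).
\]
Both are polynomials in $u,v,w$. The spin Hall--Littlewood functions $F_\lambda$ are recalled in Section~\ref{sec:sHL}.

\begin{theoremAlph}[proved in Section \ref{sec:A}]\label{thmA}
Let $(u,v,\A,\B)$ be admissible. For $\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$ with multiplicities $m_0,m_1,\dots$ set
\[
C_\lambda=\prod_{k\geq0}H^{(k)}_{m_k}(u_k,v_k,w\mid a_k,\kappa_k),\qquad
\kappa_k=q^{m_0+\dots+m_{k-1}}a_0\cdots a_{k-1}.
\]
Under the convergence conditions of Assumption \ref{ass},
\[
\sum_{\lambda}C_\lambda\,F_\lambda(x_1,\dots,x_n\mid\A,\B)=\Phi_n(x;u,v,w).
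\]
\end{theoremAlph}

The spin $q$-Whittaker polynomials $\F_\lambda$, recalled in Section~\ref{sec:sqW}, do not involve $a_0,b_0$. When working with them we set $a_0=b_0=0$ and use move (i) at $k=0$. Define
\begin{equation}\label{eq:h}
h_m(u,v\mid a,d)=\sum_{j=0}^m\qb mj\frac{(au,av)_j}{(a^2)_j}\prod_{i=0}^{m-j-1}(uv-dq^i).
\end{equation}
Let $h_m^{(k)}=h_m$ for even $k$, and $h_m^{(k)}(u,v\mid a,d)=v^mh_m(u,1/v\mid a,d/v)$ for odd $k$. With $t=\sqrt{uv}$, the generating function of the continuous dual $q$-Hahn polynomials $p_m$ \cite[Section 14.3]{KLS10} gives
\[
h_m(u,v\mid a,d)=\frac{t^m}{(a^2)_m}\,p_m\Big(\frac{t+t^{-1}}2;\frac{au}t,\frac{av}t,\frac dt\,\Big|\,q\Big).
\]
At $d=0$ this is the Al-Salam--Chihara weight $h_m(u,v\mid a)$ of \cite{GK26}.

\begin{theoremAlph}[proved in Section \ref{sec:B}]\label{thmB}
Let $(u,v,\A,\B)$ be admissible, with $q^ma_ia_j\neq1$ and $q^ma_ib_j\neq1$ for $i,j\leq n$ and $m\geq0$. For $c\in\mathbb C$ set
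\[
W^n_\lambda(u,v,c\mid\A,\B)=(cq^{\lambda_1}a_1\cdots a_n)_\infty
\prod_{k=1}^nh^{(k)}_{\lambda_k-\lambda_{k+1}}\big(u_k,v_k\mid a_k,\ cq^{\lambda_{k+1}}a_{k+1}\cdots a_n\big).
\]
If $|x_i|<1/M$ for all $i$, where $M=\max_{k\leq n}\max(1,|u_k|,|v_k|)$, then
\[
\sum_{l(\lambda)\leq n}W^n_\lambda(u,v,c\mid\A,\B)\,\F_\lambda(x_1,\dots,x_n\mid\A,\B)
=(cx_1\cdots x_n)_\infty\,\Psi_n(x;u,v\mid\A).
\]
\end{theoremAlph}

Theorem C of \cite{GK26} is the case $\B=\A$, $w=a_0=0$ of Theorem \ref{thmA}. Their Theorem D is the case $\B=\A$, $c=0$ of Theorem \ref{thmB}. We also give a skew form of Theorem \ref{thmB}, though not of Theorem \ref{thmA}. Our last result identifies the parameters for which an identity of the shape found in \cite{GK26} exists.

\begin{theoremAlph}[proved in Section \ref{sec:B}]\label{thmC}
Let $u,v$ and all $a_k,b_k$ lie in the open unit disc, with $a_1,a_2,\dots$ distinct and nonzero. Then $(u,v,\A,\B)$ is admissible if and only if there are numbers $c_k(m)$, with $c_k(0)=1$, such that for every $n$ and all $|x_i|<1$
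\[
\sum_{l(\lambda)\leq n}\prod_{k\geq1}c_k(\lambda_k-\lambda_{k+1})\,\F_\lambda(x_1,\dots,x_n\mid\A,\B)=\Psi_n(x;u,v\mid\A).
\]
\end{theoremAlph}

\subsection{The method and its sources}
The orthogonality of Borodin and Petrov \cite{BP18} expresses $C_\lambda$ as a nested contour integral. Integrals with the same cross factor occur for half-space Macdonald processes \cite{BBC20}. We remove the variables one at a time by residues, in the spirit of Venkateswaran's treatment of Hall--Littlewood vanishing integrals \cite{Ven12}. The main step is Lemma \ref{lem:dec}, which splits the integral into one factor for each multiplicity.

To evaluate a factor we use a form of the noncommutative binomial formula of Rosengren \cite{Ros00} and Povolotsky \cite{Pov13}. The dependence of the answer on the parity of $k$ and on the product $a_0\cdots a_{k-1}$ has a precedent in the Gustafson--Rakha summation, see \cite{Ros17}. Theorem \ref{thmB} then follows from Theorem \ref{thmA} by an inhomogeneous version of the fusion of Borodin and Wheeler \cite{BW21}.

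\subsection{Layout of the text}
Section \ref{sec:sHL} recalls the functions $F_\lambda$ and turns their orthogonality into an interpolation formula. Section \ref{sec:int} computes the integrals, and Section \ref{sec:A} proves Theorem \ref{thmA}. Section \ref{sec:sqW} relates the two families of functions. Section \ref{sec:B} proves Theorems \ref{thmB} and \ref{thmC}.

\subsection{Notation}
We take $0<|q|<1$ and write $(a)_m=\prod_{i=0}^{m-1}(1-aq^i)$, $(a,b,\dots)_m=(a)_m(b)_m\cdots$, and $\qb mj=(q)_m/((q)_j(q)_{m-j})$. The set of integer sequences $\lambda_1\geq\dots\geq\lambda_n\geq0$ is $\Sign_n$, and $m_k=m_k(\lambda)$ counts the entries equal to $k\geq0$. For partitions, $\lambda'$ is the conjugate, $l(\lambda)$ is the length, and $\mu\prec\lambda$ means $\lambda_1\geq\mu_1\geq\lambda_2\geq\cdots$. The shift of a sequence is $(\tau\A)_k=a_{k+1}$. In estimates, $K$ is a constant that may change from line to line.

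\section{Spin Hall--Littlewood functions}\label{sec:sHL}

\subsection{Definition}
Let
\[
\varphi_k(x)=\frac1{1-b_kx}\prod_{j=0}^{k-1}\frac{a_j-x}{1-b_jx},\qquad
\psi_k(z)=\frac1{z-a_k}\prod_{j=0}^{k-1}\frac{1-b_jz}{a_j-z}.
\]
For $\lambda\in\Sign_n$ define
\begin{equation}\label{eq:F}
F_\lambda(x\mid\A,\B)=(1-q)^n\prod_{k\geq0}\frac{(a_kb_k)_{m_k}}{(q)_{m_k}}
\sum_{\sigma\in S_n}\sigma\Bigg(\prod_{i<j}\frac{x_i-qx_j}{x_i-x_j}\prod_{i=1}^n\varphi_{\lambda_i}(x_i)\Bigg).
\end{equation}
Up to a constant this is the function of \cite{BP18}, with $a_k=\mathsf s_k/\xi_k$ and $b_k=\mathsf s_k\xi_k$.

We write $F^\circ_\lambda$ for the stable case $a_0=b_0=0$. We index it by partitions and set it to zero when $l(\lambda)>n$. For $\B=\A$ it equals $\overline{\A}^{\lambda}\mathsf F_\lambda(x\mid\A,\overline\A)$ in the notation of \cite{GK26}.

For $\mu\in\Sign_n$ with multiplicities $J_k$, let $\ba(\mu)$ be the point with coordinates $a_kq^i$, where $k\geq0$ and $0\leq i<J_k$. Telescoping gives
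\begin{equation}\label{eq:string}
\Phi_n(\ba(\mu);u,v,0)=\prod_k\frac{(a_ku,a_kv)_{J_k}}{(a_k^2)_{J_k}}
\prod_{k<l}\frac{(a_ka_l)_{J_k+J_l}}{(a_ka_l)_{J_k}(a_ka_l)_{J_l}}.
\end{equation}

\begin{lemma}\label{lem:van}
If $\lambda_1>\mu_1$, then $F_\lambda(\ba(\mu))=0$.
\end{lemma}
\begin{proof}
We may assume that the coordinates of $\ba(\mu)$ are distinct. Consider a term of \eqref{eq:F}. If its first variable is some $a_k$, then $k\leq\mu_1$ and $\varphi_{\lambda_1}(a_k)=0$. Otherwise its first variable is $q$ times a later one, and the product over $i<j$ vanishes.
\end{proof}

\subsection{Orthogonality and interpolation}
In this subsection and in Section \ref{sec:int} we take $0<q<1$. Let $P\subset(0,1)$ be a finite set. Open discs $D_1\supset\dots\supset D_n\supset P$ are \emph{nested} if their closures lie in $\{0<|z|<1\}$ and $q\overline{D_j}\subset D_i$ for $i<j$. For example, if $P\subset(\delta,r)$ with $0<\delta<r<1$, take the discs with diameters $(\delta q^{2(n-j)},r)$. The variable $z_i$ is always integrated counterclockwise over $\partial D_i$.

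Let $a_k,b_k\in(0,1)$, with $a_k/a_l\notin q^{\mathbb Z}$ for $k\neq l$, and let $P$ contain the $a_k$ in use. For a symmetric function $G$, holomorphic for $0<|z_i|<1$, put
\[
I_\lambda(G)=\oint\!\cdots\!\oint G(z)\prod_{i<j}\frac{z_i-z_j}{z_i-qz_j}\prod_{i=1}^n\psi_{\lambda_i}(z_i)\frac{dz_i}{2\pi\mathrm i}.
\]
Integrate in the order $z_n,z_{n-1},\dots,z_1$. Initially the possible poles inside the contour are the simple poles $a_0,\dots,a_{\lambda_1}$. Taking a residue at a point $p$ multiplies each remaining $\psi(z)$ by $(z-p)/(z-qp)$, so it replaces $p$ by $qp$ in the list of possible poles.

Consequently $I_\lambda(G)$ is a linear combination of the values $G(\ba(\mu))$ with $\mu_1\leq\lambda_1$. The coefficients are rational in the parameters and do not depend on the discs. The same computation gives, for $a\in P$,
\begin{equation}\label{eq:one}
\oint\!\cdots\!\oint G(z)\prod_{i<j}\frac{z_i-z_j}{z_i-qz_j}\prod_{i=1}^n\frac{dz_i}{2\pi\mathrm i\,(z_i-a)}=G(a,qa,\dots,q^{n-1}a).
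\end{equation}

In our normalization, the spatial orthogonality of \cite[Sections 1.6 and 7]{BP18} reads
\begin{equation}\label{eq:orth}
I_\lambda(F_\mu)=\delta_{\lambda\mu}\qquad(\lambda,\mu\in\Sign_n).
\end{equation}
By the residue computation above this is an identity of rational functions. It therefore does not depend on the parameter range used in \cite{BP18}.

\begin{proposition}\label{prop:int}
For $G$ as above and $\mu\in\Sign_n$,
\[
G(\ba(\mu))=\sum_{\lambda_1\leq\mu_1}I_\lambda(G)\,F_\lambda(\ba(\mu)).
\]
\end{proposition}
\begin{proof}
Let $\Lambda=\{\lambda\in\Sign_n:\lambda_1\leq\mu_1\}$. The functionals $I_\lambda$, $\lambda\in\Lambda$, are linearly independent by \eqref{eq:orth}. They lie in the span of the $|\Lambda|$ evaluations at $\ba(\nu)$, $\nu\in\Lambda$, so they form a basis of that span. Each of them annihilates $G-\sum_{\lambda\in\Lambda}I_\lambda(G)F_\lambda$. Hence so does evaluation at $\ba(\mu)$.
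\end{proof}

\section{Reflection of contour integrals}\label{sec:int}

\subsection{A recurrence}
Set
\[
S(z,y)=\frac{(z-y)(1-qzy)}{(z-qy)(1-zy)},\qquad r_y(z)=\frac{S(z,y)}{S(y,z)}=\frac{qz-y}{z-qy}.
\]
Direct substitution shows that
\begin{equation}\label{eq:S}
S(1/z,y)=S(z,y)^{-1},\quad S(\pm1,y)=1,\quad S(0,y)=q^{-1},\quad S(\infty,y)=q.
\end{equation}
Call a tuple $(\chi_1,\dots,\chi_n)$ of rational functions \emph{regular} if each $\chi_i$ has at most simple poles at $0$ and $\infty$, and all its other poles lie in $D_i$. For such a tuple define
\[
\langle\chi_1,\dots,\chi_n\rangle=\oint\!\cdots\!\oint\prod_{i<j}S(z_i,z_j)\prod_{i=1}^n\frac{\chi_i(z_i)}{1-z_i^2}\frac{dz_i}{2\pi\mathrm i}.
\]
The empty bracket is $1$. When entries are deleted, the others keep their discs. Finally, let
\[
E_N(\chi)=\frac{\chi(1)-\chi(-1)}2-q^{-N}\lim_{z\to0}z\chi(z)-q^N\lim_{z\to\infty}\frac{\chi(z)}z.
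\]

\begin{lemma}\label{lem:rec}
For a regular tuple,
\begin{multline*}
\langle\chi_1,\dots,\chi_n\rangle=E_{n-1}(\chi_1)\langle\chi_2,\dots,\chi_n\rangle\\
-\sum_{j=2}^n\oint_{\partial D_j}\frac{(1-q)\,y\,\chi_1(1/y)\chi_j(y)}{(1-y^2)(1-qy^2)}
\langle r_y\chi_2,\dots,r_y\chi_{j-1},\chi_{j+1},\dots,\chi_n\rangle\frac{dy}{2\pi\mathrm i}.
\end{multline*}
The $j$th term of the sum vanishes if $\chi_1(1/y)\chi_j(y)$ has no poles in $0<|y|<1$.
\end{lemma}
\begin{proof}
The integral over $z_1$ is minus the sum of the residues outside $D_1$. For distinct $z_2,\dots,z_n$ these come from simple poles at $\pm1$, $0$, $\infty$ and $1/z_j$. By \eqref{eq:S}, the first four contribute $E_{n-1}(\chi_1)$.

Write $y=z_j$. Then
\[
\operatorname*{Res}_{z=1/y}\frac{S(z,y)}{1-z^2}=\frac{(1-q)y}{1-qy^2}.
\]
At this pole $S(z_1,z_i)$ becomes $S(y,z_i)^{-1}$. For $i>j$ this cancels the factor $S(y,z_i)$. For $1<i<j$ it combines with $S(z_i,y)$ to give $r_y(z_i)$. This proves the formula.

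Since $q\overline{D_j}\subset D_i$ for $i<j$, the inner tuple is regular, and its bracket is holomorphic in $y\in\overline{D_j}$. The last claim follows from Cauchy's theorem.
\end{proof}

\subsection{Factorization}
The next lemma replaces the effect of $N$ inner variables on the outer ones by a single function $R$, which we are largely free to choose.

\begin{lemma}\label{lem:dec}
Let $R$ be a rational function with
\[
R(z)R(1/z)=1,\qquad R(\pm1)=1,\qquad R(\infty)=q^N.
\]
Suppose that $(\chi_1,\dots,\chi_m,\xi_1,\dots,\xi_N)$ and $(R\chi_1,\dots,R\chi_m)$ are regular, and that no product $\chi_i(1/y)\xi_j(y)$ has a pole in $0<|y|<1$. Then
\[
\langle\chi_1,\dots,\chi_m,\xi_1,\dots,\xi_N\rangle=\langle R\chi_1,\dots,R\chi_m\rangle\,\langle\xi_1,\dots,\xi_N\rangle.
\]
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Apply Lemma \ref{lem:rec} to the left-hand side and to the first bracket on the right. The terms pairing $\chi_1$ with some $\xi_j$ vanish. The remaining terms have the same scalar factors on both sides, because
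\[
E_{m+N-1}(\chi_1)=E_{m-1}(R\chi_1),\qquad \chi_1(1/y)\chi_j(y)=(R\chi_1)(1/y)\,(R\chi_j)(y).
\]
Their brackets match by the induction hypothesis. That hypothesis applies after $\chi_i$ is replaced by $r_y\chi_i$, since $r_y(1/t)=(q-yt)/(1-qyt)$ has no pole in $|t|<1$.
\end{proof}

\subsection{Evaluation of one factor}
Let $\beta_t(z)=(1-tz)/(t-z)$. For $t\neq0,\pm1$ we have
\begin{equation}\label{eq:beta}
\beta_t(z)\beta_t(1/z)=1,\quad\beta_t(1)=-1,\quad\beta_t(-1)=1,\quad\beta_t(\infty)=t.
\end{equation}

\begin{lemma}\label{lem:ev}
Let $a,s\in P$, $w>1$, and
\[
\chi(z)=\frac{(1-uz)(1-vz)(1-w/z)}{z-a}\,\beta_w(z)\beta_s(z).
\]
Then the bracket with $m$ entries equal to $\chi$ is $H_m(u,v,w\mid a,sw)$.
\end{lemma}
\begin{proof}
We have $\chi=(1-wz)g$, where
\[
g(z)=-\frac{(1-uz)(1-vz)}{z(z-a)}\,\beta_s(z).
\]
In particular the tuple is regular. We first claim that, in adjacent positions $i$ and $i+1$,
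\[
\langle\dots,zg,g,\dots\rangle=q\,\langle\dots,g,zg,\dots\rangle.
\]
In the difference of the two sides, the factor $z_i-qz_{i+1}$ cancels a pole. We can therefore shrink $\partial D_i$ to $\partial D_{i+1}$. The integrand is then antisymmetric in $z_i,z_{i+1}$, so the integral is zero.

It follows that for $e_i\in\{0,1\}$ the number $q^{-\sum(m-i)e_i}\langle z^{e_1}g,\dots,z^{e_m}g\rangle$ depends only on $\sum e_i$. Hence there is a linear functional $L$ on polynomials of degree at most $m$ such that
\[
\langle \ell_1g,\dots,\ell_mg\rangle=L\Big(\prod_{i=1}^m\ell_i(q^{m-i}z)\Big)\qquad\text{whenever }\deg \ell_i\leq1.
\]
The bracket we want is $L\big((wz)_m\big)$. The $q$-Pfaff--Saalsch\"utz sum \cite[(II.12)]{GR04}, with numerator parameters $a/w$, $z/s$ and denominator parameter $az$, says that
\[
(as)_m(wz)_m=\sum_{j=0}^m\qb mj(sw)_{m-j}\prod_{i=0}^{j-1}(w-aq^i)(s-q^iz)\prod_{i=j}^{m-1}(1-aq^iz).
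\]
Applying $L$ gives
\begin{equation}\label{eq:split}
(as)_m\langle\chi,\dots,\chi\rangle=\sum_{j=0}^m\qb mj(sw)_{m-j}\prod_{i=0}^{j-1}(w-aq^i)\;
\langle\underbrace{\eta,\dots,\eta}_{m-j},\underbrace{\zeta,\dots,\zeta}_j\rangle,
\end{equation}
where
\[
\eta=(1-az)g=\frac{(1-uz)(1-vz)}z\beta_a\beta_s,\qquad
\zeta=(s-z)g=-\frac{(1-uz)(1-vz)(1-sz)}{z(z-a)}.
\]
By \eqref{eq:beta}, neither $\eta(1/y)\eta(y)$ nor $\eta(1/y)\zeta(y)$ has a pole in $0<|y|<1$. So Lemma \ref{lem:rec} removes the entries $\eta$ one at a time, producing the factors
\[
E_i(\eta)=1+uv-\frac1{asq^i}-uvasq^i=(1-asq^i)\Big(uv-\frac1{asq^i}\Big),\qquad j\leq i<m.
\]
By \eqref{eq:one} and \eqref{eq:string}, the remaining bracket of $j$ entries is
\[
\langle\zeta,\dots,\zeta\rangle=\frac{(au,av,as)_j}{(a^2)_j}\prod_{i=0}^{j-1}\frac{-1}{aq^i}.
\]
Substituting into \eqref{eq:split} and cancelling $(as)_m$ gives \eqref{eq:H} with $\kappa=sw$.
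\end{proof}

\section{Littlewood identity for spin Hall--Littlewood functions}\label{sec:A}

\subsection{Convergence conditions and special cases}
When $w=0$, we make this substitution in \eqref{eq:H} first. The result is regular at $a=0$ and at $\kappa=0$.

\begin{assumption}\label{ass}
We require the following.
\begin{enumerate}
\item The sequences $\A,\B$ are bounded. The numbers $1-b_kx_i$ and $1-q^ja_k^2$, $0\leq j<n$, are bounded away from zero. Also $x_ix_j\neq1$ for all $i,j$.
\item If $w\neq0$, then all $x_i\neq0$ and $\inf_k|a_k|>0$.
\item For every $i$ we have $\limsup_{k\to\infty}\rho_k\big|\frac{a_k-x_i}{1-b_kx_i}\big|<1$, where
\[
\rho_k=\begin{cases}1&\text{if }w=a_0=0,\\ \max(1,|a_k|)&\text{if }w=0,\ a_0\neq0,\\ \max(|a_k|,|a_k|^{-1})&\text{if }w\neq0.\end{cases}
\]
\end{enumerate}
\end{assumption}

For instance, the assumption holds for every $w$ if all $a_k,b_k,x_i$ are close enough to one point of the punctured unit disc. For $\B=\A$ and $w=a_0=0$ it follows from the assumption made in \cite[Section 5.2]{GK26}.

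If $w=a_0=b_0=0$, then $\kappa_k=0$ for $k\geq1$, and Theorem \ref{thmA} becomes
\begin{equation}\label{eq:stable}
\sum_\lambda\prod_{k\geq1}h^{(k)}_{m_k}(u_k,v_k\mid a_k,0)\,F^\circ_\lambda(x\mid\A,\B)=\Phi_n(x;u,v,0).
\end{equation}
For $\B=\A$ this is \cite[Theorem C]{GK26}.

If instead $\B=\A$ and $(u,v,w)=(0,1,0)$, with $a_0$ arbitrary, then $C_\lambda=\prod_k(a_k)_{m_k}/(a_k^2)_{m_k}$. After a change of signs this is the identity of \cite[Theorem 1.1]{FG26}.

Finally, in \eqref{eq:stable} take $v=a_1$ and $b_k=a_{k+1}$ for $k\geq1$. This is move (iii) for every $k\geq1$, with $v_k=a_k$. The weight is $1$ for even $k$ and $u^{m_k}$ for odd $k$. At $u=0$ we obtain
\begin{equation}\label{eq:even}
\sum_{\lambda\text{ even}}F^\circ_\lambda(x\mid\A,\tau\A)=\prod_{i=1}^n\frac{1-a_1x_i}{1-x_i^2}\prod_{i<j}\frac{1-qx_ix_j}{1-x_ix_j}.
\end{equation}
The authors of \cite[Section 5.2]{GK26} remark that they did not find a sum over even partitions with all of $\A$ free. Identity \eqref{eq:even} provides one, by shifting $\B$.

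\subsection{The terminating identity}

\begin{proposition}\label{prop:term}
Fix a sequence of moves and $\mu\in\Sign_n$. As rational functions of $q,u,v,w,b_0,b_1,\dots$,
\[
\sum_{\lambda_1\leq\mu_1}C_\lambda F_\lambda(\ba(\mu))=\Phi_n(\ba(\mu);u,v,w).
\]
\end{proposition}
\begin{proof}
It suffices to treat generic $q,u,v,b_k\in(0,1)$ and $w>1$. By Proposition \ref{prop:int} we must show that $I_\lambda(\Phi_n)=C_\lambda$.

Let $f_k(z)=(1-u_kz)(1-v_kz)(1-w/z)$. Each of the three moves gives
\[
(1-b_kz)f_k(z)=(1-a_kz)f_{k+1}(z).
\]
Therefore $I_\lambda(\Phi_n)=\langle X_{\lambda_1},\dots,X_{\lambda_n}\rangle$, where
\[
X_k=f_0\psi_k=\frac{f_k(z)}{z-a_k}\,\beta_{a_0}\cdots\beta_{a_{k-1}}.
\]
For $k>l$ we have
\[
X_k(1/y)X_l(y)=\frac{y\,f_k(1/y)f_l(y)}{(1-a_ky)(y-a_l)}\prod_{j=l}^{k-1}\frac{a_j-y}{1-a_jy},
\]
which has no pole in $0<|y|<1$.

Let $k=\lambda_1$ and $N=m_0+\dots+m_{k-1}$. Define
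\begin{align*}
s&=\frac{\kappa_k}w,&R&=\frac{\beta_w\beta_s}{\beta_{a_0}\cdots\beta_{a_{k-1}}}&&\text{if $k$ is even},\\
s&=\frac{v_k\kappa_k}w,&R&=\frac{\beta_w\beta_s}{\beta_{v_k}\beta_{a_0}\cdots\beta_{a_{k-1}}}&&\text{if $k$ is odd}.
\end{align*}
Then $s\in(0,1)$, and we include it in $P$. By \eqref{eq:beta}, $R$ satisfies the three conditions displayed in Lemma \ref{lem:dec}.

For even $k$, $RX_k$ is the function $\chi$ of Lemma \ref{lem:ev} with $(u,v,a)=(u_k,v_k,a_k)$. For odd $k$ it is $v_k\chi$ with $(u,v,a)=(u_k,1/v_k,a_k)$, because $(1-vz)/\beta_v(z)=v(1-z/v)$. Lemmas \ref{lem:dec} and \ref{lem:ev} now give
\[
\langle X_{\lambda_1},\dots,X_{\lambda_n}\rangle=H^{(k)}_{m_k}(u_k,v_k,w\mid a_k,\kappa_k)\,\langle X_{\lambda_{m_k+1}},\dots,X_{\lambda_n}\rangle.
\]
Deleting the largest parts of $\lambda$ does not change $\kappa_l$ for $l<k$. Induction on $n$ finishes the proof.
\end{proof}

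\subsection{Proof of Theorem \ref{thmA}}
The numbers $u_k,v_k$ belong to the list $u,v,b_0,b_1,\dots$, so they are bounded. For $m\leq n$, formula \eqref{eq:H} then gives
\[
|H^{(k)}_m(u_k,v_k,w\mid a_k,\kappa_k)|\leq K\big(1+|\kappa_k|+|w/\kappa_k|\big)^m\leq K(\rho_0\cdots\rho_{k-1})^m,
\]
where $w/\kappa_k$ is omitted if $w=0$. Assumption \ref{ass} provides $\varepsilon<1$ with $\rho_0\cdots\rho_{k-1}|\varphi_k(x_i)|\leq K\varepsilon^k$, uniformly near the given point $x$. Away from the diagonals $x_i=x_j$, \eqref{eq:F} therefore yields
\begin{equation}\label{eq:bound}
|C_\lambda F_\lambda(x)|\leq K\varepsilon^{|\lambda|}.
\end{equation}
The bound extends across the diagonals by the maximum principle, applied to a small polydisc whose distinguished boundary avoids them. So the series converges locally uniformly. By continuity, we may assume that the $x_i$ are distinct and nonzero, with $q^jx_i^2\neq1$ for $0\leq j<n$.

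Fix $N$. Keep the parameters of index at most $N$, and change the next $n$ of them to
\[
a_{N+i}=b_{N+i}=x_i\qquad(1\leq i\leq n).
\]
These are moves of type (i), so the new parameters are admissible up to index $N+n$. Now $x=\ba(\mu)$ for $\mu=(N+n,\dots,N+1)$. Proposition \ref{prop:term} expresses $\Phi_n(x;u,v,w)$ as a finite sum over $\lambda_1\leq N+n$, in which no denominator vanishes.

The terms with $\lambda_1\leq N$ are those of the original series. There are at most $(N+n+1)^n$ other terms. The $n$ changed parameters affect the estimates leading to \eqref{eq:bound} only by factors bounded independently of $N$, so each of these terms is at most $K\varepsilon^N$. Letting $N\to\infty$ proves the theorem.\qed

\section{Inhomogeneous spin $q$-Whittaker polynomials}\label{sec:sqW}

\subsection{Definition and Cauchy identities}
For $\mu\prec\lambda$ let
\begin{equation}\label{eq:sqW}
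\F_{\lambda/\mu}(x\mid\A,\B)=x^{|\lambda|-|\mu|}\prod_{r\geq1}
\frac{(a_r/x)_{\lambda_r-\mu_r}(b_rx)_{\mu_r-\lambda_{r+1}}(q)_{\mu_r-\mu_{r+1}}}
{(q)_{\lambda_r-\mu_r}(q)_{\mu_r-\lambda_{r+1}}(a_{r+1}b_r)_{\mu_r-\mu_{r+1}}},
\end{equation}
and let $\F_{\lambda/\mu}(x\mid\A,\B)=0$ otherwise. In several variables,
\[
\F_{\lambda/\nu}(x_1,\dots,x_n\mid\A,\B)=\sum_\mu\F_{\lambda/\mu}(x_1\mid\A,\B)\,\F_{\mu/\nu}(x_2,\dots,x_n\mid\tau\A,\B).
\]
Put $\F_\lambda=\F_{\lambda/\varnothing}$; it vanishes unless $l(\lambda)\leq n$. For $\B=\A$ it equals $\overline\A^{\lambda'}\F_\lambda(x\mid\A,\overline\A)$ in the notation of \cite{GK26}.

Set $\nn_\lambda=\nn_\lambda(\A,\B)=\prod_{k\geq1}(q)_{m_k}/(a_kb_k)_{m_k}$. We use two known identities:
\begin{align}
\sum_\lambda\nn_\lambda\,F^\circ_\lambda(x\mid\A,\B)\,F^\circ_\lambda(y\mid\B,\A)&=\prod_{i,j}\frac{1-qx_iy_j}{1-x_iy_j},\label{eq:C1}\\
\sum_\lambda\nn_\lambda\,\F_{\lambda'}(x\mid\A,\B)\,F^\circ_\lambda(y\mid\B,\A)&=\prod_{i,j}\frac{1-x_iy_j}{1-a_iy_j}.\label{eq:C2}
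\end{align}
The first is the stable form of the Cauchy identity of \cite{BP18}, see \cite[Section 4.3]{GK26}. It holds when all variables and parameters are sufficiently small. The second is the dual Cauchy identity of \cite{BK24}, and its sum is finite.

\subsection{Fusion}
In \cite{GK26} the two Littlewood identities are proved separately, because fusion was not expected to apply to inhomogeneous parameters. The following form of it does apply. The $k$th geometric progression has to start at $a_k$.

\begin{proposition}\label{prop:fus}
Let $J_1,\dots,J_n\geq0$, and let $\mu$ have $J_k$ entries equal to $k$ and no other entries. For every partition $\lambda$,
\[
\F_{\lambda'}(a_1q^{J_1},\dots,a_nq^{J_n}\mid\A,\B)=F^\circ_\lambda(\ba(\mu)\mid\A,\B).
\]
Moreover, with $N=J_1+\dots+J_n$,
\[
\Psi_n(a_1q^{J_1},\dots,a_nq^{J_n};u,v\mid\A)=\Phi_N(\ba(\mu);u,v,0).
\]
\end{proposition}
\begin{proof}
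The second formula is \eqref{eq:string}. For the first we may take the parameters small and generic. Put $x=\ba(\mu)$ in \eqref{eq:C1} and $x_k=a_kq^{J_k}$ in \eqref{eq:C2}, using variables $y_1,\dots,y_m$. Both right-hand sides become
\[
\prod_{k,j}\frac{1-a_kq^{J_k}y_j}{1-a_ky_j}.
\]
By Lemma \ref{lem:van}, both sums are restricted to $\lambda_1\leq n$ and $l(\lambda)\leq m$. The corresponding functions $F^\circ_\lambda(y\mid\B,\A)$ are linearly independent, since at $\A=\B=0$ they are Hall--Littlewood polynomials up to sign. Comparing coefficients proves the claim, as $m$ is arbitrary.
\end{proof}

\section{Littlewood identity for spin $q$-Whittaker polynomials}\label{sec:B}

\subsection{Proof of Theorem \ref{thmB}}
We begin with convergence. Let $M'>M$ and $|x_i|\leq r'<r$. For bounded $d$ and $|t|\leq T'<T$ we have
\[
\prod_{i=0}^{m-1}|t-dq^i|\leq KT^m.
\]
Apply this to the factors $x^m(a/x)_m$ in \eqref{eq:sqW}. The other numerator factors there are bounded, and the denominators are bounded away from zero. The number of interlacing chains is polynomial in $|\lambda|$, so
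\[
|\F_\lambda(x)|\leq K(1+|\lambda|)^{n^2}r^{|\lambda|}.
\]
In the same way, \eqref{eq:h} bounds $|h_m^{(k)}|$ by $K(m+1)(M')^{m}$ for odd $k$, and by $K(m+1)(M')^{2m}$ for even $k$. Since $|\lambda|=\sum_kk(\lambda_k-\lambda_{k+1})$, we get
\[
|W^n_\lambda|\leq K(1+|\lambda|)^n(M')^{|\lambda|}.
\]
Choosing $rM'<1$ shows that the series converges locally uniformly, both in $x$ and in the parameters. We may therefore fix the moves and take the free parameters generic. In particular $a_1,\dots,a_n\neq0$.

Both sides of the identity are holomorphic on the polydisc $|x_i|<1/M$, and each sequence $(a_kq^J)_{J\geq0}$ accumulates at $0$. Applying the identity theorem in one variable at a time, we see that it suffices to treat the points $x_k=a_kq^{J_k}$.

Take $\mu$ and $N$ as in Proposition \ref{prop:fus}, and put $\gamma=ca_1\cdots a_n$. Apply Proposition \ref{prop:term} in $N$ variables, with
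\[
a_0=b_0=\epsilon,\qquad w=\epsilon\gamma q^{N-1},
\]
and let $\epsilon\to0$. The point $\ba(\mu)$ does not depend on $\epsilon$. Denote the summation index by $\nu\in\Sign_N$ and set $\lambda=\nu'$. Then $m_k=\lambda_k-\lambda_{k+1}$ and $m_0+\dots+m_{k-1}=N-\lambda_k$ for $k\geq1$.

Since $\kappa_0=1$, only the term $j=m_0$ of \eqref{eq:H} contributes to the factor $k=0$ of $C_\nu$. That factor tends to
\[
\prod_{i=0}^{m_0-1}(1-\gamma q^{N-1-i})=\frac{(\gamma q^{\lambda_1})_\infty}{(\gamma q^N)_\infty}.
\]
For $k\geq1$ we have $\kappa_k\to0$ and $w\to0$, while
\[
\frac w{a_k\kappa_k}=q^{m_k-1}d_k,\qquad d_k=cq^{\lambda_{k+1}}a_{k+1}\cdots a_n.
\]
Comparing \eqref{eq:H} with \eqref{eq:h}, we see that the $k$th factor tends to $h^{(k)}_{m_k}(u_k,v_k\mid a_k,d_k)$. The limiting identity is thus
\[
\sum_\lambda W^n_\lambda\,F^\circ_{\lambda'}(\ba(\mu))=(\gamma q^N)_\infty\,\Phi_N(\ba(\mu);u,v,0).
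\]
Since $\gamma q^N=cx_1\cdots x_n$, Proposition \ref{prop:fus} turns this into the required identity.\qed

\subsection{The skew identity}

\begin{corollary}
Let $(u,v,\A,\B)$ be admissible, with free parameters that are generic points of the unit disc. For $x=(x_1,\dots,x_n)$ with $|x_i|<1$, and $l(\mu)\leq r$,
\begin{multline*}
\sum_\lambda W^{n+r}_\lambda(u,v,c\mid\A,\B)\,\F_{\lambda/\mu}(x\mid\A,\B)\\
=\Psi_n(x;u,v\mid\A)\sum_\nu W^r_\nu(u_{n+1},v_{n+1},cx_1\cdots x_n\mid\tau^n\A,\tau^n\B)\,\F^*_{\mu/\nu}(x),
\end{multline*}
where
\[
\F^*_{\mu/\nu}(x)=\frac{\nn_{\mu'}(\tau^n\A,\B)}{\nn_{\nu'}(\tau^n\A,\tau^n\B)}\,\F_{\mu/\nu}(x\mid\B,\tau^n\A).
\]
\end{corollary}
\begin{proof}
Let $y=(y_1,\dots,y_r)$ and
\[
\Pi=\prod_{i\leq n,\ j\leq r}\frac{(a_{n+j}x_i,b_iy_j)_\infty}{(x_iy_j,a_{n+j}b_i)_\infty}.
\]
The skew Cauchy identity \cite[Theorem 5.8]{Kor24} gives
\[
\Pi\,\F_\nu(y\mid\tau^n\A,\tau^n\B)=\sum_\mu\F^*_{\mu/\nu}(x)\,\F_\mu(y\mid\tau^n\A,\B).
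\]
This holds for formal series in $x,y,q$. The bounds above, which apply equally to skew polynomials, make both sides holomorphic on the unit polydisc, so it also holds numerically.

Admissibility gives the equality of multisets $\{u,v,b_1,\dots,b_n\}=\{u_{n+1},v_{n+1},a_1,\dots,a_n\}$. Hence
\[
\Psi_{n+r}(x,y;u,v\mid\A)=\Psi_n(x;u,v\mid\A)\;\Pi\;\Psi_r(y;u_{n+1},v_{n+1}\mid\tau^n\A).
\]
Multiply by $(cx_1\cdots x_ny_1\cdots y_r)_\infty$ and expand $\Psi_{n+r}$ and $\Psi_r$ by Theorem \ref{thmB}. Use the branching rule on the left and the skew Cauchy identity on the right. The two sides of the corollary are then the coefficients of $\F_\mu(y\mid\tau^n\A,\B)$.

To compare them, put $y_j=a_{n+j}q^{\pi_j-\pi_{j+1}}$ for partitions $\pi$ with $l(\pi)\leq r$. At such a point $\F_\mu$ vanishes unless $\mu\subseteq\pi$, and is nonzero for $\mu=\pi$ \cite[Section 1.3]{Kor24}. The sums over $\mu$ become finite, and induction on $|\pi|$ gives the claim.
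\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Sufficiency is Theorem \ref{thmB} with $c=0$.

Conversely, suppose that the expansion exists. Put $c_0(m)=1$, write $\Phi_n=\Phi_n(\,\cdot\,;u,v,0)$, and let $g_k=c_k(1)(1-a_kb_k)\varphi_k$. Evaluate the expansion at $x_k=a_kq^{J_k}$, where one or two of the $J_k$ equal $1$ and the rest are $0$. By Proposition \ref{prop:fus}, for distinct $x,y\in\{a_1,a_2,\dots\}$ we get the finite sums
\begin{align*}
\Phi_1(x)&=\sum_{k\geq0}g_k(x),\\
\Phi_2(x,y)&=\sum_{l\geq0}\Big(c_l(2)F^\circ_{(l,l)}+\sum_{k>l}g_k*g_l\Big)(x,y),
\end{align*}
where
\[
(f*g)(x,y)=\frac{(x-qy)f(x)g(y)-(y-qx)f(y)g(x)}{x-y}.
\]
Fix $t\geq1$. Define the rational functions $T_l=\Phi_1-g_0-\dots-g_l$ and
\[
U=\sum_{l=0}^t\big(c_l(2)F^\circ_{(l,l)}+T_l*g_l\big).
\]
At a point $(a_r,a_t)$ with $r\neq t$, the difference $\Phi_2-U$ is the sum of the terms with $l>t$ above. These vanish, because $\varphi_k(a_t)=0$ for $k>t$.

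Let $Q(z)=(1-uz)(1-vz)\prod_{k=1}^t(1-b_kz)$ and $V(z)=(1-z^2)\prod_{k=1}^t(1-b_kz)$. The function $\widetilde U=V(x)V(y)U$ is a polynomial, since each numerator divided by $x-y$ is antisymmetric. Thus the polynomial
\[
(1-xy)V(x)V(y)(\Phi_2-U)=(1-qxy)Q(x)Q(y)-(1-xy)\widetilde U(x,y)
\]
has infinitely many zeros on the line $y=a_t$, and so vanishes on that line. Setting $x=1/a_t$ gives $Q(a_t)Q(1/a_t)=0$. All parameters lie in the unit disc, so $Q(a_t)\neq0$. Hence
\[
a_t\in\{u,v,b_1,\dots,b_t\}.
\]

Suppose that moves have been found for all $k<t$. Then
\[
\{u,v,b_1,\dots,b_t\}=\{u_t,v_t,b_t,a_1,\dots,a_{t-1}\}.
\]
Since the $a_k$ are distinct, $a_t$ is one of $b_t,u_t,v_t$, which gives a move at $t$. By induction the parameters are admissible.\qed

\begin{thebibliography}{BBC20}

\bibitem[BBC20]{BBC20} G.~Barraquand, A.~Borodin, I.~Corwin, \emph{Half-space Macdonald processes}, Forum Math. Pi \textbf{8} (2020).

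\bibitem[BK24]{BK24} A.~Borodin, S.~Korotkikh, \emph{Inhomogeneous spin $q$-Whittaker polynomials}, arXiv:2104.01415.

\bibitem[BP18]{BP18} A.~Borodin, L.~Petrov, \emph{Higher spin six vertex model and symmetric rational functions}, Selecta Math. \textbf{24} (2018), arXiv:1601.05770.

\bibitem[BW21]{BW21} A.~Borodin, M.~Wheeler, \emph{Spin $q$-Whittaker polynomials}, Adv. Math. \textbf{376} (2021), arXiv:1701.06292.

\bibitem[CD26]{CD26} K.~Chen, X.-M.~Ding, \emph{Two-parameter Littlewood identities and half-space Yang--Baxter random fields for stable spin Hall--Littlewood symmetric functions}, arXiv:2106.12557, revised version.

\bibitem[FG26]{FG26} I.~Fischer, M.~Gangl, \emph{Two Littlewood identities for fully inhomogeneous spin Hall--Littlewood symmetric rational functions}, arXiv:2603.29836.

\bibitem[GR04]{GR04} G.~Gasper, M.~Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.

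\bibitem[Gav23]{Gav23} S.~Gavrilova, \emph{Refined Littlewood identity for spin Hall--Littlewood symmetric rational functions}, arXiv:2104.09755.

\bibitem[GK26]{GK26} S.~Gavrilova, S.~Korotkikh, \emph{Reflection equations and Littlewood identities for spin Hall--Littlewood and $q$-Whittaker functions}, arXiv:2610.36644.

\bibitem[KLS10]{KLS10} R.~Koekoek, P.~Lesky, R.~Swarttouw, \emph{Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, 2010.

\bibitem[Kor24]{Kor24} S.~Korotkikh, \emph{Representation theoretic interpretation and interpolation properties of inhomogeneous spin $q$-Whittaker polynomials}, arXiv:2204.06166.

\bibitem[Pov13]{Pov13} A.~Povolotsky, \emph{On the integrability of zero-range chipping models with factorized steady states}, J. Phys. A \textbf{46} (2013).

\bibitem[Ros00]{Ros00} H.~Rosengren, \emph{A non-commutative binomial formula}, J. Geom. Phys. \textbf{32} (2000).

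\bibitem[Ros17]{Ros17} H.~Rosengren, \emph{Gustafson--Rakha-type elliptic hypergeometric series}, arXiv:1701.08960.

\bibitem[Ven12]{Ven12} V.~Venkateswaran, \emph{Vanishing integrals for Hall--Littlewood polynomials}, arXiv:1011.4734.

\bibitem[War06]{War06} S.~O.~Warnaar, \emph{Rogers--Szeg\H{o} polynomials and Hall--Littlewood symmetric functions}, J. Algebra \textbf{303} (2006).

\end{thebibliography}

\end{document}
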